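\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\fa{\mathfrak{a}}
\def\calL{\mathcal{L}}
\def\SO{\mathrm{SO}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}

\title{Closed Hypersurfaces of Negative Scalar Curvature in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed surface in the unit sphere $S^3$ always has a point of nonnegative curvature. We show that the corresponding statement for scalar curvature fails in every higher dimension: for each $n\ge3$, the unit sphere $S^{n+1}$ contains closed embedded hypersurfaces whose scalar curvature is everywhere less than any given number. We then construct closed embedded hypersurfaces of \emph{constant} negative scalar curvature for $3\le n\le10$ and $n=13,14$. These include $3$-tori in~$S^4$. Finally, for $n=4,7,10,14$ we construct closed embedded hypersurfaces of constant mean curvature whose scalar curvature is everywhere negative.
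\end{abstract}

\section{Introduction}

Hilbert~\cite{Hi} proved that no complete surface in $\R^3$ has constant negative curvature, and Efimov~\cite{Ef} proved that the curvature of such a surface cannot even be bounded above by a negative constant. For hypersurfaces of higher dimension, one can try to replace the Gauss curvature by either the Ricci curvature or the scalar curvature. Results of Efimov type for the Ricci curvature were obtained by Smyth--Xavier~\cite{SX} in Euclidean space and by Smyth~\cite{Sm} in the sphere. The scalar curvature behaves differently. Okayasu~\cite{Ok} found a complete noncompact hypersurface in $\R^4$ with constant negative scalar curvature.

This paper is about \emph{closed} hypersurfaces. In Euclidean space, in hyperbolic space and in an open hemisphere, a closed hypersurface has positive scalar curvature at the point farthest from a fixed centre. In $S^3$ a closed surface of negative curvature is excluded by topology. This leaves the following problem.

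\medskip\noindent
\emph{Let $n\ge3$. Does the unit sphere $S^{n+1}$ contain a closed hypersurface of negative scalar curvature? Can the scalar curvature be a negative constant?}
\medskip

The study of closed hypersurfaces of constant scalar curvature $R$ in spheres goes back to Cheng--Yau~\cite{CY}. The standard examples are the isoparametric hypersurfaces, which have $R\ge0$, and the closed rotational hypersurfaces of Leite~\cite{Le}, which have $R>0$. A strong form of Chern's conjecture predicts that a closed hypersurface with constant scalar curvature and constant mean curvature is isoparametric, so that $R\ge0$. For $n=3$ this is a theorem of de Almeida--Brito~\cite{AB} and Chang~\cite{Ch}. Negative curvature is known to occur in codimension two. Caniato~\cite{Ca} recently constructed closed negatively curved minimal surfaces in $S^4$, solving Problem~101 in Yau's list~\cite{Ya}, and Mohsen~\cite{Mo} constructed complex hypersurfaces of negative scalar curvature in projective manifolds. We know of no earlier closed hypersurface of a sphere with negative scalar curvature, constant or not.

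We answer the first question affirmatively for every $n\ge3$, and the second for ten values of $n$, including the lowest possible one. We do not settle the second question for the remaining values of $n$. Nor do we decide whether a closed \emph{minimal} hypersurface can have negative scalar curvature, which is the hypersurface analogue of Yau's problem.

\textbf{Organization of the paper and summary of results.} In Section~\ref{sec:prelim} we dispose of the case $n=2$ and compute the scalar curvature of the level sets of a homogeneous function.

Section~\ref{sec:level} treats all dimensions $n\ge3$. The main result is Theorem~\ref{thm:all}, which gives closed embedded hypersurfaces of $S^{n+1}$ with arbitrarily negative scalar curvature. They are level sets of the modulus of a complex polynomial, slightly modified when $n$ is odd. The proof uses the fact that the Hessian of a pluriharmonic function is \emph{austere} in the sense of Harvey--Lawson~\cite{HL} and Bryant~\cite{Br}, that is, its spectrum is symmetric about zero.

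Section~\ref{sec:invariant} sets up the reduction of Hsiang--Lawson~\cite{HsL} for thin invariant tubes around a minimal orbit of codimension two. In Section~\ref{sec:csc} we prove Theorem~\ref{thm:csc}, which gives closed embedded hypersurfaces of constant negative scalar curvature for $3\le n\le10$ and $n=13,14$. The cross-section of the tube need not be round. In the limit its support function is the ground state of a periodic Sturm--Liouville problem, which also determines the scalar curvature. For $n=3$ the symmetry group is the one used in $\R^4$ by Okayasu~\cite{Ok}, and in $S^4$ by Carlotto--Schulz~\cite{CS} to construct minimal $3$-tori.

In Section~\ref{sec:cmc} we prove Theorem~\ref{thm:cmc}, which gives examples of constant mean curvature and negative scalar curvature for $n=4,7,10,14$. In these dimensions, therefore, neither of the two hypotheses in Chern's conjecture forces by itself a point where $R\ge0$. The appendix contains three short computations used in the text.

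\section{Preliminaries}\label{sec:prelim}

Let $M^n\subset S^{n+1}$ be a hypersurface with unit normal $\nu$. We write $A=\mathrm{d}\nu$ for its shape operator and $H=\tr A$ for its mean curvature. By the Gauss equation, the scalar curvature is
\begin{equation}\label{eq:gauss}
R=n(n-1)+H^2-|A|^2 .
\end{equation}
For a hypersurface of Euclidean space the term $n(n-1)$ is absent. We begin with the well-known case of surfaces.

\begin{Proposition}
A closed surface immersed in $S^3$ has a point where $R\ge0$.
\end{Proposition}
\begin{proof}
Suppose that $R<0$ everywhere. Passing to a double cover, we may assume that the surface is oriented. It has no umbilics, because $R\ge2$ at an umbilic. Thus it carries a line field and has Euler characteristic zero, which contradicts the Gauss--Bonnet theorem.
\end{proof}

For a real symmetric matrix $B$ and a unit vector $\nu$, we set
\[
\delta(B,\nu)=|B|^2-2|B\nu|^2 ,
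\]
where $|B|$ is the Frobenius norm. If $B$ is austere then $\delta(B,\nu)\ge0$, by Lemma~\ref{lem:austere} in the appendix. The next two lemmas show how this quantity enters the scalar curvature.

\begin{Lemma}\label{lem:euclid}
Let $u$ be a harmonic function on an open subset of Euclidean space, with $Du\ne0$. Put $B=D^2u$ and $\nu=Du/|Du|$. Then the level sets of $u$ have scalar curvature $-\delta(B,\nu)/|Du|^2$.
\end{Lemma}
\begin{proof}
The shape operator is $B'/|Du|$, where $B'$ is the restriction of the quadratic form $B$ to $\nu^\perp$. With $\beta=B(\nu,\nu)$, we have $\tr B'=-\beta$ and $|B'|^2=\delta(B,\nu)+\beta^2$.
\end{proof}

Now let $u$ be a smooth function on an open cone in $\R^{n+2}$ such that
\begin{equation}\label{eq:homog}
u(tx)=u(x)+d\log t\qquad\text{for all }t>0,
\end{equation}
where $d>0$ is a constant. Again put $B=D^2u$. Differentiating~\eqref{eq:homog} gives
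\begin{equation}\label{eq:euler}
\langle x,Du\rangle=d,\qquad Bx=-Du .
\end{equation}
A point $x\in S^{n+1}$ is therefore a regular point of $u|_{S^{n+1}}$ if and only if $|Du|>d$. At such a point we write
\[
Du=d\,x+w\,\nu,\qquad w=\sqrt{|Du|^2-d^2},\qquad \beta=B(\nu,\nu).
\]
Here $\nu$ is the unit normal, in the sphere, to the level set $M$ of $u|_{S^{n+1}}$ through $x$.

\begin{Lemma}\label{lem:sphere}
Let $B'$ be the restriction of the quadratic form $B$ to $T_xM$. Then
\begin{equation}\label{eq:shape}
A=\frac{B'-d\,I}{w},\qquad w^2\beta=B(Du,Du)+2d\,|Du|^2-d^3 .
\end{equation}
If $u$ is harmonic near $x$, then moreover
\begin{equation}\label{eq:scal}
R=n(n-1)+\frac{-\delta(B,\nu)+2(n-2)\,d\,\beta+(n^2-3n+4)\,d^2}{w^2}.
\end{equation}
\end{Lemma}
\begin{proof}
The Hessian of $u|_{S^{n+1}}$ is the restriction of $B-\langle x,Du\rangle I$ to $x^\perp$, which gives the formula for $A$. The formula for $\beta$ follows from $w\nu=Du-d\,x$ and~\eqref{eq:euler}.

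By~\eqref{eq:euler} we have $B(x,x)=-d$, $B(x,\nu)=-w$, and $B(x,v)=0$ for $v\in T_xM$. Thus, if $\tr B=0$, then
\[
\tr B'=d-\beta,\qquad |B'|^2=\delta(B,\nu)+\beta^2-d^2 .
\]
We substitute these into
\[
w^2\big(H^2-|A|^2\big)=(\tr B')^2-|B'|^2-2(n-1)\,d\,\tr B'+n(n-1)\,d^2
\]
and use~\eqref{eq:gauss} to obtain~\eqref{eq:scal}.
\end{proof}

\section{Level sets of pluriharmonic functions}\label{sec:level}

In this section we prove our first main theorem.

\begin{Theorem}\label{thm:all}
Let $n\ge3$ and $C>0$. Then the unit sphere $S^{n+1}$ contains a closed, connected, smoothly embedded hypersurface whose scalar curvature is everywhere less than $-C$.
\end{Theorem}

We write $\R^{n+2}=\C^k$ if $n$ is even and $\R^{n+2}=\C^k\times\R$ if $n$ is odd, so that $k\ge2$. Functions on $\C^k$ are also regarded as functions on $\R^{n+2}$. Fix an integer $d\ge3$ and let
\[
P(z)=z_1^d+\dots+z_k^d .
\]
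We denote by $P'$ and $P''$ the complex gradient and Hessian of $P$. Note that $P'$ vanishes only at the origin.

For each $j$, choose a conical neighbourhood of the $z_j$-axis in $\C^k\setminus\{0\}$. We take these neighbourhoods so small that their closures in $\C^k\setminus\{0\}$ are disjoint from each other and from $\{P=0\}$. Let $\psi$ be a smooth function on $\C^k\setminus\{0\}$, homogeneous of degree zero and supported in their union, such that
\[
\psi=\sum_{i\ne j}\frac{|z_i|^2}{|z_j|^2}\qquad\text{near the $z_j$-axis.}
\]
For $\tau\in\R$, the function
\[
u_\tau=\log|P|-\tau\psi
\]
is defined on $\{P\ne0\}$ and satisfies~\eqref{eq:homog}. By~\eqref{eq:euler} it has no critical points. We first consider its level sets in the Euclidean space $\C^k$.

\begin{Proposition}\label{prop:flat}
For all sufficiently small $\tau>0$, the level sets of $u_\tau$ in $\C^k\setminus\{P=0\}$ have negative scalar curvature.
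\end{Proposition}
\begin{proof}
Let $\sigma_\tau(\omega)$ be the scalar curvature at $\omega$ of the level set through $\omega$. It is smooth in $(\tau,\omega)$, and by homogeneity it suffices to consider $|\omega|=1$.

The function $u_0$ is locally the real part of $\log P$. By Lemmas~\ref{lem:euclid} and~\ref{lem:austere} we have $\sigma_0\le0$, with strict inequality wherever the complex Hessian
\[
L=\frac{P''}{P}-\frac{P'(P')^{\mathrm T}}{P^2}
\]
of $\log P$ has rank at least two. Euler's identity gives $Lz=-P'/P$. So if $Lv=0$, then $(P')^{\mathrm T}v=0$ and hence $P''v=0$. Thus the rank of $L$ is at least that of $P''=d(d-1)\operatorname{diag}(z_i^{d-2})$. It follows that $\sigma_0<0$ away from the coordinate axes.

Now let $\omega$ be a unit vector on the $z_j$-axis. Since $d\ge3$, the function $u_\tau$ has the same $2$-jet at $\omega$ as $d\log|z_j|-\tau\sum_{i\ne j}|z_i|^2$. The principal curvatures at $\omega$ are therefore $1$, with multiplicity one, and $-2\tau/d$, with multiplicity $2k-2$. Hence
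\[
\partial_\tau\sigma_\tau(\omega)\big|_{\tau=0}=-\frac{8(k-1)}{d}<0 .
\]
Consequently there is an open neighbourhood $U$ of the axes in the unit sphere of $\C^k$ on which $\partial_\tau\sigma_\tau<0$ for all small $\tau$. On $U$ we get $\sigma_\tau<\sigma_0\le0$ for small $\tau>0$. The part of the support of $\psi$ in the unit sphere that lies outside $U$ is compact, and $\sigma_0<0$ there, so $\sigma_\tau<0$ there for small $\tau$. Outside the support of $\psi$ we have $\sigma_\tau=\sigma_0<0$.
\end{proof}

Fix such a $\tau$ and put $u=u_\tau$. At a regular point $x$ of $u|_{S^{n+1}}$, let $R(x)$ be the scalar curvature of the level set of $u|_{S^{n+1}}$ through $x$.

\begin{Proposition}\label{prop:limit}
Let $x_j\in S^{n+1}\setminus\{P=0\}$ be a sequence with $u(x_j)\to-\infty$. Then $x_j$ is a regular point of $u|_{S^{n+1}}$ for all large $j$, and
\[
\limsup_{j\to\infty}R(x_j)\le n(n-1)-2(n-2)\,d .
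\]
\end{Proposition}
\begin{proof}
Write the $\C^k$-component of $x_j$ as $t_j\omega_j$, with $0<t_j\le1$ and $|\omega_j|=1$. It suffices to treat subsequences along which $x_j$ converges and $\omega_j\to\omega$.

\emph{Case one:} Suppose that $P(\omega)=0$. For large $j$ we have $u=\log|P|$ near $x_j$. Thus $u$ is harmonic near $x_j$ and its Hessian is austere. Also
\[
|Du(x_j)|=\frac{|P'(\omega_j)|}{t_j\,|P(\omega_j)|}\longrightarrow\infty ,
\]
so $x_j$ is a regular point for large $j$, and $w/|Du|\to1$. As a complex vector, $Du$ is the conjugate of $P'/P$. Therefore
\[
B(Du,Du)=\Re\frac{P''(Du,Du)}{P}-|Du|^4 .
\]
The first term on the right is at most $|Du|^4\,|P''|\,|P|/|P'|^2$ in absolute value. The function $|P''|\,|P|/|P'|^2$ is homogeneous of degree zero and vanishes at $\omega$. Hence $B(Du,Du)/|Du|^4\to-1$, and~\eqref{eq:shape} gives $\beta/w^2\to-1$. The claim now follows from~\eqref{eq:scal}, because $\delta(B,\nu)\ge0$ and $w\to\infty$.

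\emph{Case two:} Suppose that $P(\omega)\ne0$. Since $u(x_j)=u(\omega_j)+d\log t_j$, we must have $t_j\to0$. Thus $n$ is odd and $x_j$ tends to one of the points $(0,\pm1)\in\C^k\times\R$. We have
\[
t_j\,Du(x_j)\to Du(\omega)\ne0,\qquad t_j^2\,B(x_j)\to B(\omega).
\]
So $x_j$ is a regular point for large $j$, and the tangent spaces of the level sets at $x_j$ converge to the orthogonal complement of $Du(\omega)$ in $\C^k$. By~\eqref{eq:shape}, the rescaled shape operators $t_jA(x_j)$ converge to the shape operator of the Euclidean level set through $\omega$. Hence $t_j^2R(x_j)\to\sigma_\tau(\omega)$, which is negative by Proposition~\ref{prop:flat}. Thus $R(x_j)\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $n\ge3$, we can choose $d\ge3$ with $n(n-1)-2(n-2)d<-C$. The function $\psi$ is bounded, so $u$ extends to a continuous map from $S^{n+1}$ to $[-\infty,\infty)$, equal to $-\infty$ exactly on $\{P=0\}$. For large $c$ the level set $\{u=-c\}\cap S^{n+1}$ is therefore nonempty and compact. By Proposition~\ref{prop:limit}, if $c$ is large enough then it consists of regular points and satisfies $R<-C$. Any of its components has the required properties.
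\end{proof}

\begin{Example}
When $n=2k-2$ is even, Case two does not occur and the correction $\psi$ is not needed. Thus if $k\ge3$, $d\ge3$ and $d>\frac{n(n-1)}{2(n-2)}$, then the real algebraic hypersurface
\[
\big\{z\in S^{2k-1}\ :\ |z_1^d+\dots+z_k^d|=\eps\big\}
\]
has negative scalar curvature for all small $\eps>0$. For instance, in $S^5$ we may take $d=4$.
\end{Example}

\section{Invariant tubes}\label{sec:invariant}

Let the compact connected group $K$ act on $\R^{n+2}$ by the isotropy representation of a symmetric space of rank three, possibly with a flat factor. We recall the following standard facts (see~\cite{PT} or~\cite{BCO}). There are a $3$-dimensional subspace $\fa\subset\R^{n+2}$, a finite reflection group $W$ acting on $\fa$, and positive roots $\alpha\in\fa^*$ with $W$-invariant multiplicities $m_\alpha$, such that:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The orbits through the chamber $\fa_+=\{x\in\fa: \alpha(x)>0\text{ for all }\alpha\}$ are principal. The action identifies their union with $K/K_0\times\fa_+$, where $K_0$ is the pointwise stabilizer of $\fa$.
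\item[$(ii)$] The tangent space to the orbit at $x\in\fa_+$ is $\fa^\perp$. It is an orthogonal sum of subspaces $E_\alpha$ of dimension $m_\alpha$.
\item[$(iii)$] The equivariant normal field along this orbit with value $\xi\in\fa$ at $x$ has derivative $\alpha(\xi)/\alpha(x)$ times the identity on $E_\alpha$.
\end{enumerate}
We put $N=\sum m_\alpha=n-1$. The algebra of $W$-invariant polynomials on $\fa$ is generated by $|x|^2$ and two further homogeneous polynomials, whose degrees we denote by $d_1\le d_2$ (see~\cite[Chapter~3]{Hu}).

We will use the representations in the following table. Here $S^2_0$ denotes the traceless symmetric matrices, and $\R^8$ is the isotropy representation of $\mathrm{G}_2/\SO(4)$.
\begin{center}
\begin{tabular}{c|l|l|l|c|c}
$n$ & $K$ & $\R^{n+2}$ & $W$ & $N$ & $(d_1,d_2)$\\ \hline
3 & $\SO(2)^2$ & $\R^2\oplus\R^2\oplus\R$ & $A_1\times A_1$ & 2 & $(1,2)$\\
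4 & $\SO(2)^3$ & $\R^2\oplus\R^2\oplus\R^2$ & $A_1\times A_1\times A_1$ & 3 & $(2,2)$\\
5 & $\SO(2)\times\SO(3)$ & $\R^2\oplus S^2_0\R^3$ & $A_1\times A_2$ & 4 & $(2,3)$\\
6 & $\SO(2)^2\times\SO(3)$ & $\R^2\oplus(\R^2\otimes\R^3)$ & $A_1\times B_2$ & 5 & $(2,4)$\\
7 & $\SO(4)$ & $S^2_0\R^4$ & $A_3$ & 6 & $(3,4)$\\
8 & $\SO(2)\times\SO(4)$ & $\R^2\oplus\R^8$ & $A_1\times G_2$ & 7 & $(2,6)$\\
9 & $\SO(3)\times\SO(4)$ & $\R^3\oplus\R^8$ & $A_1\times G_2$ & 8 & $(2,6)$\\
10 & $\SO(3)\times\SO(4)$ & $\R^3\otimes\R^4$ & $B_3$ & 9 & $(4,6)$\\
13 & $\SO(3)\times\SO(5)$ & $\R^3\otimes\R^5$ & $B_3$ & 12 & $(4,6)$
\end{tabular}
\end{center}
In every row we have
\begin{equation}\label{eq:table}
d_2\le N\le 2d_1+d_2-2,\qquad\text{and the second inequality is strict if }d_1=d_2 .
\end{equation}

Let $\Omega$ be the intersection of $\fa_+$ with the unit sphere of $\fa$. The function $\ell=\sum m_\alpha\log\alpha$ tends to $-\infty$ at the boundary of $\Omega$, so it attains its maximum on $\Omega$ at some point $p$. (The orbit through $p$ is minimal in $S^{n+1}$.) On the plane $T_p\Omega$ we define
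\[
\eta_\alpha=\frac{\alpha}{\alpha(p)},\qquad Q=\sum m_\alpha\,\eta_\alpha\otimes\eta_\alpha,\qquad G=Q+NI .
\]
Since $p$ is a critical point of $\ell$, we have
\begin{equation}\label{eq:crit}
\sum m_\alpha\eta_\alpha=0 .
\end{equation}
By Lemma~\ref{lem:degrees} in the appendix, the eigenvalues of $G$ and $Q$ are respectively
\begin{equation}\label{eq:eigen}
G_i=Nd_i,\qquad q_i=N(d_i-1),\qquad i=1,2 .
\end{equation}
Let $e_1,e_2$ be corresponding orthonormal eigenvectors, and for $\phi\in\R/2\pi\mathbb Z$ put
\[
e=\cos\phi\;e_1+\sin\phi\;e_2,\qquad q=Q(e,e)=q_1\cos^2\phi+q_2\sin^2\phi .
\]
From now on a prime denotes differentiation with respect to $\phi$.

We describe convex curves in $T_p\Omega$ by their support functions. Given a $2\pi$-periodic function $h$, set
\[
Y=he+h'e',\qquad r=h''+h,
\]
so that $Y'=re'$. If $h$ is smooth and $r>0$, then $Y$ is a simple closed convex curve. For small $\eps>0$, its rescaled central projection
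\[
\gamma=\frac{p+\eps Y}{|p+\eps Y|}
\]
is a simple closed curve in $\Omega$. By $(i)$, the set $M(\eps,h)=K\cdot\gamma$ is then a closed connected embedded hypersurface of $S^{n+1}$, diffeomorphic to $K/K_0\times S^1$.

\begin{Lemma}\label{lem:tube}
The mean curvature and the scalar curvature of $M(\eps,h)$ are
\begin{equation}\label{eq:tube}
H=\frac{1+\eps^2S}{\eps\,r}-\eps Z,\qquad R=n(n-1)-V-\frac{2(1+\eps^2S)Z}{r}.
\end{equation}
Here $S$, $Z$, $V$ are real analytic functions of $(\eps,\phi,h,h')$, defined in a neighbourhood of $\{\eps=0\}$, whose values at $\eps=0$ are
\begin{equation}\label{eq:values}
S_0=\tfrac32(h')^2,\qquad Z_0=G(e,Y)=(N+q)h+\tfrac12q'h',\qquad V_0=q .
\end{equation}
\end{Lemma}
\begin{proof}
Put $a=\sqrt{1+\eps^2h^2+\eps^2(h')^2}$ and $b=\sqrt{1+\eps^2h^2}$. Then $\gamma=(p+\eps Y)/a$, and
\[
\nu=\frac{e-\eps h\,p}{b}
\]
is a unit normal to $\gamma$ in $\Omega$. The geodesic curvature $\kappa$ of $\gamma$ is given by $\nu'=\kappa\gamma'$. Since $\langle\nu',e'\rangle=1/b$ and $\langle\gamma',e'\rangle=\eps rb^2/a^3$, we find that
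\[
\kappa=\frac{a^3}{\eps\,b^3r}=\frac{1+\eps^2S}{\eps\,r},
\]
where the second equality defines $S$. Because $a^2=b^2+\eps^2(h')^2$, the function $S$ is analytic and has the stated value at $\eps=0$.

The principal curvatures of $M(\eps,h)$ are $\kappa$ and, by $(iii)$,
\[
k_\alpha=\frac{\alpha(\nu)}{\alpha(\gamma)}=\frac ab\cdot\frac{\eta_\alpha(e)-\eps h}{1+\eps\,\eta_\alpha(Y)},
\]
the latter with multiplicity $m_\alpha$. By~\eqref{eq:crit} the sum $\sum m_\alpha k_\alpha$ vanishes at $\eps=0$. We may therefore write it as $-\eps Z$ with $Z$ analytic, and expanding in $\eps$ gives $Z_0=Nh+Q(e,Y)$. This equals the stated value because $q'=2Q(e,e')$. Finally we put $V=\sum m_\alpha k_\alpha^2-\eps^2Z^2$, so that $V_0=q$. Now~\eqref{eq:tube} follows from~\eqref{eq:gauss}.
\end{proof}

\section{Examples with constant scalar curvature}\label{sec:csc}

In this section we prove our second main theorem.

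\begin{Theorem}\label{thm:csc}
Let $3\le n\le10$ or $n\in\{13,14\}$. Then the unit sphere $S^{n+1}$ contains a one-parameter family of closed, connected, embedded, real analytic hypersurfaces, each of which has constant negative scalar curvature. For $n=3$ and $n=4$ they are diffeomorphic to tori.
\end{Theorem}

Until the last step of the proof, we work with one of the rows of the table. By Lemma~\ref{lem:tube}, the hypersurface $M(\eps,h)$ has constant scalar curvature $n(n-1)-\lambda$ if and only if
\begin{equation}\label{eq:Phi}
\Phi(\eps,\lambda,h):=(\lambda-V)(h''+h)-2(1+\eps^2S)Z=0 .
\end{equation}
We want a solution with $\lambda>\lambda_*$, where
\[
\lambda_*=n(n-1)=N(N+1).
\]
At $\eps=0$ the equation is linear and self-adjoint. Indeed, by~\eqref{eq:values},
\begin{equation}\label{eq:L}
\Phi(0,\lambda,h)=(\lambda-q)\,r-2G(e,Y)=\big((\lambda-q)h'\big)'+(\lambda-3q-2N)\,h=:\calL_\lambda h .
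\end{equation}
By~\eqref{eq:table} and~\eqref{eq:eigen} we have $q\le q_2<\lambda_*$. Thus for $\lambda\ge\lambda_*$ the operator $\calL_\lambda$ is a regular Sturm--Liouville operator on the circle. Let $\mu(\lambda)$ be the lowest eigenvalue of $-\calL_\lambda$. It is simple, it has a positive eigenfunction, and it depends continuously on $\lambda$.

\begin{Proposition}\label{prop:eigen}
There exists $\lambda_0>\lambda_*$ such that $\mu(\lambda_0)=0$.
\end{Proposition}
\begin{proof}
Using a constant test function gives
\begin{equation}\label{eq:test}
\mu(\lambda)\le\tfrac32(q_1+q_2)+2N-\lambda ,
\end{equation}
so $\mu(\lambda)<0$ for large $\lambda$. It remains to show that $\mu(\lambda_*)>0$.

Consider the support function $g=\langle G^{-1}e,e\rangle^{1/2}$ of the ellipse $G(Y,Y)=1$. For $h=g$ we have
\[
Y=\frac{G^{-1}e}{g},\qquad G(e,Y)=\frac1g,\qquad r=\frac{1}{G_1G_2\,g^3}>0 .
\]
Hence
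\[
\frac{G(e,Y)}{r}=G_2\cos^2\phi+G_1\sin^2\phi=N+q_1+q_2-q .
\]
Substituting this into~\eqref{eq:L} and using $q\le q_2$ and~\eqref{eq:eigen}, we obtain
\[
\frac{\calL_{\lambda_*}g}{r}=N(N-1)-2q_1-2q_2+q\ \le\ N\,(N+2-2d_1-d_2)\ \le\ 0 .
\]
If $d_1<d_2$, the first inequality is strict wherever $\cos\phi\ne0$. If $d_1=d_2$, the second is strict by~\eqref{eq:table}. So $\calL_{\lambda_*}g$ is nonpositive and not identically zero. If $f$ is a positive eigenfunction for $\mu(\lambda_*)$, then
\[
\mu(\lambda_*)\int fg\,\mathrm{d}\phi=-\int f\,\calL_{\lambda_*}g\,\mathrm{d}\phi>0 . \qedhere
\]
\end{proof}

Let $h_0$ be a positive function spanning the kernel of $\calL_{\lambda_0}$. We must check that it is the support function of a convex curve.

\begin{Proposition}\label{prop:convex}
The function $r_0=h_0''+h_0$ is positive.
\end{Proposition}
\begin{proof}
The coefficients of $\calL_{\lambda_0}$ are invariant under $\phi\mapsto-\phi$ and $\phi\mapsto\pi-\phi$. Since the kernel is one-dimensional and $h_0>0$, the same is true of $h_0$. So it suffices to work on $[0,\pi/2]$, and $h_0'$ vanishes at both endpoints.

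The function $F=(\lambda_0-q)h_0'$ satisfies $F'=(3q+2N-\lambda_0)h_0$, and $q$ is nondecreasing on $[0,\pi/2]$. Thus $F$ is first nonincreasing and then nondecreasing. As it vanishes at both endpoints, we conclude that $h_0'\le0$ on $[0,\pi/2]$.

Let $Y=Y_1e_1+Y_2e_2$ be the curve determined by $h_0$. Then
\[
Y_1=h_0\cos\phi-h_0'\sin\phi\ge0,\qquad Y_2(0)=0,\qquad Y_2'=r_0\cos\phi ,
\]
and the equation $\calL_{\lambda_0}h_0=0$ reads
\begin{equation}\label{eq:r0}
(\lambda_0-q)\,r_0=2\,(G_1Y_1\cos\phi+G_2Y_2\sin\phi).
\end{equation}
In particular $r_0(0)>0$. Suppose that $r_0$ has a first zero $\phi_1\in(0,\pi/2]$. Then $Y_2'>0$ on $(0,\phi_1)$, so $Y_2(\phi_1)>0$. But then the right-hand side of~\eqref{eq:r0} is positive at $\phi_1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csc}]
Consider the map
\[
(\eps,\lambda,h)\longmapsto\Big(\Phi(\eps,\lambda,h),\ \int(h-h_0)\,h_0\,\mathrm{d}\phi\Big).
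\]
It is a smooth map from a neighbourhood of $(0,\lambda_0,h_0)$ in $\R^2\times C^2(S^1)$ to $C^0(S^1)\times\R$, and it vanishes at $(0,\lambda_0,h_0)$. Its derivative there with respect to $(\lambda,h)$ is
\[
(\dot\lambda,\dot h)\longmapsto\Big(\calL_{\lambda_0}\dot h+\dot\lambda\,r_0,\ \int\dot h\,h_0\,\mathrm{d}\phi\Big).
\]
The kernel of $\calL_{\lambda_0}$ is spanned by $h_0$, and its range is the $L^2$-orthogonal complement of $h_0$. By Proposition~\ref{prop:convex} we have $\int r_0h_0\,\mathrm{d}\phi>0$. Hence the derivative is an isomorphism.

The implicit function theorem now gives solutions $(\lambda_\eps,h_\eps)$ of~\eqref{eq:Phi} for all small $\eps$, with $\lambda_\eps\to\lambda_0$ and $h_\eps\to h_0$ in $C^2$. For small $\eps$ we have $h_\eps''+h_\eps>0$ and $\lambda_\eps-V>0$. The second inequality shows that~\eqref{eq:Phi} is a nonsingular analytic ordinary differential equation, so $h_\eps$ is real analytic. Thus for small $\eps>0$ the hypersurface $M(\eps,h_\eps)$ is closed, connected, embedded and real analytic. Its scalar curvature is the constant $\lambda_*-\lambda_\eps$, which is negative by Proposition~\ref{prop:eigen}. When $n=3$ or $n=4$, the orbit $K/K_0$ is a torus.

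This proves the theorem for $n\ne14$. For $n=14$ we apply Lemma~\ref{lem:hopf} in the appendix to the examples with $n=7$.
\end{proof}

\begin{Example}
When $n=4$ we have $N=3$ and $q=3$, so $h_0$ is constant and $\lambda_0=15$. The resulting $4$-tori are nearly round tubes around the minimal torus $|z_1|=|z_2|=|z_3|$ in $S^5\subset\C^3$. Their scalar curvature tends to $-3$ as $\eps\to0$.

When $n=3$ we have $N=2$ and $q=2\sin^2\phi$, and the limiting equation is
\[
\big((\lambda-2\sin^2\phi)\,h'\big)'+(\lambda-4-6\sin^2\phi)\,h=0 .
\]
The resulting $3$-tori in $S^4$ surround the Clifford torus of an equatorial $S^3$, and their cross-sections are not round. By~\eqref{eq:test}, their limiting scalar curvature lies in $[-1,0)$.
\end{Example}

\begin{Remark}
This construction cannot reach large $n$. By~\eqref{eq:test} and~\eqref{eq:eigen}, a value $\lambda_0>\lambda_*$ can exist only if $N+2<\frac32(d_1+d_2)$. Every Weyl group of rank at most three has $d_1+d_2\le10$, so this forces $n\le13$.
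\end{Remark}

\section{Examples with constant mean curvature}\label{sec:cmc}

Thin tubes of constant mean curvature around nondegenerate minimal submanifolds were constructed by Mahmoudi--Mazzeo--Pacard~\cite{MMP}. In our symmetric setting their existence is elementary, and we include the argument because we need it to control the scalar curvature.

\begin{Theorem}\label{thm:cmc}
Let $n\in\{4,7,10,14\}$. For every sufficiently large $H$, the unit sphere $S^{n+1}$ contains a closed, connected, embedded hypersurface with constant mean curvature $H$ and everywhere negative scalar curvature.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:hopf}, the case $n=14$ follows from the case $n=7$. For the other three values we use the corresponding rows of the table, each of which satisfies $N=3d_1-3$.

We look for a solution of $H=1/\eps$ in the form
\[
h=1+\langle v,e\rangle+\eps^2\chi ,
\]
where $v\in T_p\Omega$, and $\chi$ lies in the subspace $\mathcal X\subset C^2(S^1)$ of functions orthogonal to $\cos\phi$ and $\sin\phi$. Then $r=1+\eps^2(\chi''+\chi)$. By~\eqref{eq:tube}, for $\eps\ne0$ the equation $H=1/\eps$ is equivalent to
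\[
\Psi(\eps,v,\chi):=(\chi''+\chi)(1+\eps^2Z)+Z-S=0 .
\]
The map $\Psi$ takes values in $C^0(S^1)$ and is smooth near $\eps=0$. When $\eps=0$ we have $Y=e+v$, so~\eqref{eq:values} gives
\[
\Psi(0,v,\chi)=\chi''+\chi+N+q+G(v,e)-\tfrac32\langle v,e'\rangle^2 .
\]
Since $q$ is orthogonal to $\cos\phi$ and $\sin\phi$, there is a function $\chi_0\in\mathcal X$ with $\Psi(0,0,\chi_0)=0$. The derivative of $\Psi$ with respect to $(v,\chi)$ at this point is
\[
(\dot v,\dot\chi)\longmapsto\dot\chi''+\dot\chi+G(\dot v,e).
\]
This is an isomorphism from $T_p\Omega\times\mathcal X$ onto $C^0(S^1)$, because $G$ is positive definite. By the implicit function theorem we obtain solutions $h_\eps$ for all small $\eps>0$, with $h_\eps\to1$ in $C^2$. As before, they are real analytic.

By~\eqref{eq:tube} and~\eqref{eq:values}, the scalar curvature of $M(\eps,h_\eps)$ converges uniformly, as $\eps\to0$, to
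\[
n(n-1)-q-2(N+q)=N(N-1)-3q .
\]
Since $q\ge q_1=N(d_1-1)$, this is at most $N(N+2-3d_1)=-N$.
\end{proof}

\appendix
\section{Appendix}

Here we prove the three auxiliary results that were used above.

\subsection{Austere matrices}

A real symmetric matrix is called \emph{austere} if $\lambda$ and $-\lambda$ occur in its spectrum with the same multiplicity, for every $\lambda$.

\begin{Lemma}\label{lem:austere}
If $B$ is austere and $\nu$ is a unit vector, then $\delta(B,\nu)\ge0$. The inequality is strict if $B$ has rank at least four. If $F$ is a holomorphic function, then the real Hessian of $\Re F$ is austere, and its rank is twice the rank of the complex Hessian of $F$.
\end{Lemma}
\begin{proof}
Let the nonzero eigenvalues of $B$ be $\pm\lambda_1,\dots,\pm\lambda_s$, with $\lambda_1\ge\dots\ge\lambda_s>0$. Then $|B|^2=2\sum\lambda_j^2$ and $|B\nu|^2\le\lambda_1^2$, which gives the first two claims.

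The real Hessian of $\Re F$ is the bilinear form $\Re F''(v,w)$. It changes sign when $v$ and $w$ are both multiplied by $\sqrt{-1}$, so it is orthogonally conjugate to its negative. Its kernel is the kernel of the complex matrix $F''$.
\end{proof}

\subsection{The Hessian at the minimal orbit}

We use the notation of Section~\ref{sec:invariant}. The argument below rests on the fact that the gradient of $\ell$ acts triangularly on invariant polynomials, which was used by Liu--Terng~\cite{LT} to solve the mean curvature flow of the orbits.

\begin{Lemma}\label{lem:degrees}
The eigenvalues of $G$ are $Nd_1$ and $Nd_2$.
\end{Lemma}
\begin{proof}
A linear function $\alpha$ on the unit sphere has Hessian $-\alpha I$. So the Hessian of $\log\alpha$ at $p$ is $-I-\eta_\alpha\otimes\eta_\alpha$, and that of $\ell|_\Omega$ is $-G$. In other words, $-G$ is the linearization at its zero $p$ of the gradient field $X$ of $\ell|_\Omega$.

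Let $f$ be a $W$-invariant homogeneous polynomial of degree $s$ on $\fa$, and identify roots with vectors. The polynomial $\langle\alpha,Df\rangle$ is odd under the reflection in $\ker\alpha$, so it is divisible by $\alpha$. Hence
\[
\mathcal Df=\sum m_\alpha\frac{\langle\alpha,Df\rangle}{\alpha}
\]
is a polynomial. It is $W$-invariant and homogeneous of degree $s-2$ (or zero). On $\Omega$ we have $Xf=\mathcal Df-Nsf$.

Now let $|x|^2,f_1,f_2$ be the basic invariants, with $f_i$ of degree $d_i$. For reasons of degree, $\mathcal Df_1$ is a polynomial in $|x|^2$, and $\mathcal Df_2$ is a polynomial in $|x|^2$ and $f_1$. Thus on $\Omega$ we have
\[
Xf_1=-Nd_1f_1+c,\qquad Xf_2=-Nd_2f_2+\varphi(f_1),
\]
for a constant $c$ and a polynomial $\varphi$. The Jacobian of the basic invariants is a nonzero multiple of the product of the linear forms defining the reflection hyperplanes~\cite[Section~3.13]{Hu}. So $(f_1,f_2)$ are local coordinates on $\Omega$ near $p$. In these coordinates the linearization of $X$ is triangular, with diagonal entries $-Nd_1$ and $-Nd_2$.
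\end{proof}

\subsection{Lifting by the octonionic Hopf map}

\begin{Lemma}\label{lem:hopf}
Let $\pi\colon S^{15}\to S^8$ be the Hopf map between unit spheres. If $M\subset S^8$ is a hypersurface with mean curvature $H$ and scalar curvature $R$, then $\pi^{-1}(M)$ has mean curvature $2H\circ\pi$ and scalar curvature $4R\circ\pi$.
\end{Lemma}
\begin{proof}
When the base is given radius $\frac12$, the map $\pi$ is a Riemannian submersion with totally geodesic fibres of dimension seven. Let $\tilde\nu$ be the horizontal lift of the unit normal of $M$, and let $\tilde A$ be the shape operator of $\pi^{-1}(M)$. The horizontal block of $\tilde A$ is $2A$, and its vertical block is zero. For a unit vertical vector $U$, O'Neill's formula~\cite{ON} says that $|\tilde AU|^2=|\nabla_U\tilde\nu|^2$ is the sectional curvature of the plane spanned by $U$ and $\tilde\nu$, which equals $1$. Hence
\[
\tr\tilde A=2H,\qquad |\tilde A|^2=4|A|^2+14 .
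\]
By~\eqref{eq:gauss}, the scalar curvature of $\pi^{-1}(M)$ is $182+4H^2-4|A|^2-14=4\big(42+H^2-|A|^2\big)=4R$.
\end{proof}

\end{document}
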